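\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{\sc Definition}
\newtheorem*{remark*}{\bf Remark}
\newtheorem*{remarks}{\bf Remarks}
\numberwithin{equation}{section}

\newcommand{\loc}{{\rm loc}}
\newcommand{\Real}{{\rm Re\,}}
\newcommand{\sD}{\mathsf D}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sft}{\mathsf t}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title[Square root of the Kolmogorov operator]{On the square root of the Kolmogorov operator \\ in the spaces $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the square root of $-\nabla\cdot a\cdot\nabla+b\cdot\nabla$ with the gradient. The open set is arbitrary, the real symmetric matrix $a$ is only locally integrable and bounded from below, and the drift $b$ is form-bounded with form-bound $\delta$. For $\delta<1$ we prove the Kato square root property. For every $\delta<4$, also when the form is not coercive in $L^2$, we prove Riesz transform and reverse Riesz inequalities in $L^p$. All constants depend only on $\delta$ and $p$. For $a=I$ on $\mathbb R^d$ and $2\leq p<2/\sqrt\delta$, the domain of the square root is $W^{1,p}$.
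\end{abstract}

\maketitle

\section*{Introduction}

Let $\Omega\subset\mathbb R^d$ be an arbitrary open set. We study the operator
$$
-\nabla\cdot a\cdot\nabla+b\cdot\nabla
$$
in the setting of Kinzebulatov and Sem\"enov \cite{KiS}. The matrix $a$ is real,
\[
a=a^*\in[L^1_\loc(\Omega)]^{d\times d},\qquad a\geq\sigma I\ \text{ a.e.\ for some }\sigma>0, \tag{$H_1$}
\]
and $A$ is any of the Dirichlet, intermediate Dirichlet or Neumann realizations $A_D$, $A_{iD}$, $A_N$ of $-\nabla\cdot a\cdot\nabla$. Put $\nabla_a:=a^{1/2}\nabla$, $\sfb:=a^{-1/2}b$, $b_a:=|\sfb|$. The real vector field $b$ is form-bounded, $b\in\mathbf F_\delta(A)$. This means that, for some $\lambda>0$,
$$
\|b_au\|_2\leq\sqrt\delta\,\|\sD u\|_2\quad(u\in D(A^{1/2})),\qquad\text{where }\ \sD u:=(\nabla_au,\sqrt\lambda\,u).
$$

For $\delta<4$ and $p>r_\delta:=\frac{2}{2-\sqrt\delta}$, a realization $\Lambda_p$ of this operator in $L^p$ is obtained in \cite{KiS}, following \cite{KS}, as a limit of operators with truncated drifts. A limit procedure says little about the domain. Much of \cite{KiS} is devoted to the question of how smooth the elements of the domain are, and most of the answers given there concern $a=I$. For measurable $a$ there are no second derivatives, and the exact form of the question is this: does the square root of
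$$
\Gamma_p:=\lambda+\Lambda_p
$$
behave like the gradient? We answer it with no further assumptions on $\Omega$, $a$ or $b$. Below, $\Gamma_q^*$ is the adjoint of $\Gamma_{q'}$, i.e.\ the Fokker--Planck operator in $L^q$. \emph{All constants depend only on $\delta$ and the exponent.}

\smallskip

\textbf{1.~}If $\delta<1$, then the Kato square root property holds:
$$
D(\Gamma_2^{1/2})=D(A^{1/2}),\qquad C^{-1}\|\sD u\|_2\leq\|\Gamma_2^{1/2}u\|_2\leq C\|\sD u\|_2 .
$$

For abstract sectorial forms this property is false \cite{Mc}. For bounded complex coefficients it was proved on $\mathbb R^d$ in \cite{AHLMT}. On open sets it was proved in \cite{BEH}, provided that the Dirichlet boundary is Ahlfors--David regular and the set is locally uniform near the Neumann boundary. Unbounded lower order terms are treated in \cite{GHN,Ba} under conditions stronger than a form inequality. Our principal part is symmetric, so our theorem does not contain these results. On the other hand, our drift is as strong as the principal part, and the tools of harmonic analysis are unavailable. Indeed, under $(H_1)$, or for $A_N$ on a general open set, the intrinsic geometry need not admit volume doubling, a Poincar\'e inequality or Gaussian bounds.

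\smallskip

\textbf{2.~}For every $\delta<4$ we prove (Theorem \ref{main})
\begin{align*}
\|\sD u\|_q+\|b_au\|_q&\leq C\|(\Gamma_q^*)^{1/2}u\|_q && \text{if } 1<q\leq2,\ q<2/\sqrt\delta,\\
\|\sD u\|_q+\|b_au\|_q&\leq C\|\Gamma_q^{1/2}u\|_q && \text{if } r_\delta<q\leq2,\\
\|\Gamma_p^{1/2}u\|_p&\leq C\|\sD u\|_p && \text{if } 2\leq p<\infty,\ p>r_\delta,
\end{align*}
together with the weak type $(1,1)$ version of the first inequality. Thus the square root is compared with the gradient at every point of $]r_\delta,\infty[$. Along the way we show that the hypothesis $b_a\in L^2+L^\infty$, under which \cite{KiS} constructs $\Lambda_p$ for $1\leq\delta<4$ and general $a$, can be dropped (Theorem \ref{gen}).

Bounds on Riesz transforms for $q<2$ are usually obtained by extrapolating an $L^2$ bound with the help of volume doubling and off-diagonal estimates, see \cite{CD1,BK,AO,CCFR}. For $1\leq\delta<4$ there is in general no $L^2$ bound to start from. In this range our inequalities appear to be new even for $a=I$ on $\mathbb R^d$.

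The proofs are valid on any Riemannian manifold. There, for $b=0$, they give the $L^q$ boundedness of the Riesz transform, $1<q\leq2$, conjectured by Coulhon and Duong \cite{CD2}. We claim no priority for this special case: to our recollection, the obstacle problem argument of Ouyang, Spector and Stockdale \cite{OSS} on $\mathbb R^d$ has recently been carried over to manifolds. That argument is again an extrapolation from a known bound. We borrow it only for the weak type estimate.

\smallskip

\textbf{3.~}For $\Omega=\mathbb R^d$, $a=I$ and $2\leq p<2/\sqrt\delta$, the bound $\|\nabla(\mu+\Lambda_p)^{-1}\|_{p\to p}=O(\mu^{-1/2})$ is proved in \cite{KS}, \cite[Theorem 3.7]{KiS}. In the same range we identify the domain (Theorem \ref{flat}):
$$
D(\Gamma_p^{1/2})=W^{1,p}(\mathbb R^d).
$$

\smallskip

\textbf{4.~}The proofs rest on one inequality. For $T=\Gamma_q$ or $\Gamma_q^*$, and finitely many functions $\phi_k$,
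\[
\Big\|\sD\sum_k\phi_k\Big\|_q\leq C\Big\|\Big(\sum_k4^k|\phi_k|^2+4^{-k}|T\phi_k|^2\Big)^{1/2}\Big\|_q. \tag{$\ast$}
\]
For a single function and $b=0$ this follows from Stein's argument with the weight $|\phi|^{q-2}$, see \cite{St1,CD2}. For a sum, we test the equation for each partial sum $u_k=\sum_{j\leq k}\phi_j$ against the next increment times a weight. If $q<2$, the weight is a negative power of the partial square function, a device taken from martingale theory \cite{Ga}. This weight decreases in $k$, and its decrements produce a positive term which absorbs both the gradient of the weight and the drift. If $q=2$, that term disappears. We then reduce to $\phi_k\geq0$ and take as the weight a high power of the ratio $u_k/\sum_j\phi_j$.

\setcounter{tocdepth}{2}
\tableofcontents

\section{The generators $\Lambda_p$ for $\delta<4$}

\noindent\textbf{1.~}We write $\langle f\rangle:=\int_\Omega f$ and $\langle f,g\rangle:=\langle f\bar g\rangle$. The operator $A_N$ is associated with the form $\langle\nabla_au,\nabla_av\rangle$ on $\{u\in W^{1,2}(\Omega)\mid|\nabla_au|\in L^2\}$. Restricting this form to functions in $W_0^{1,2}(\Omega)$ gives $A_{iD}$, and restricting it to the closure of $C_c^1(\Omega)$ gives $A_D$. In each case $e^{-tA}$ is a symmetric Markov semigroup \cite[Sect.\,1]{KiS}. Put $\cV:=D(A^{1/2})$. We need only the following standard facts.

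\smallskip

$(P_1)$ If $h=(h_1,\dots,h_N)$ has real components in $\cV$ and $F:\mathbb R^N\to\mathbb R$ is Lipschitz with $F(0)=0$, then $F(h)\in\cV$, see \cite[Ch.\,I]{BH}.

$(P_2)$ $\nabla_a$ obeys the chain rule, and $\nabla_au=0$ a.e.\ on $\{u=0\}$.

$(P_3)$ If $1<q<\infty$, $u_n\to u$ weakly in $L^q$ and $\|\nabla_au_n\|_q$ is bounded, then $u\in W^{1,q}_\loc$ and $\nabla_au_n\to\nabla_au$ weakly in $L^q$.

\smallskip

In particular, in Sections 1 and 2 one may equally take for $\Omega$ a Riemannian manifold, complete or not. Then $\nabla_a$ is its gradient, $\sfb=b$, and $A$ is its Dirichlet or Neumann Laplacian.

From now on $b\in\mathbf F_\delta(A)$, $0<\delta<4$, and
$$
\sD_bu:=(\nabla_au,\sqrt\lambda\,u,b_au).
$$
For $h=(h_j)$ we put $|\sD_bh|^2:=\sum_j|\sD_bh_j|^2$, and likewise for other operators. The letters $C$, $c$ denote positive constants depending only on $\delta$ and the exponent. Note that $r_\delta'=2/\sqrt\delta$.

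\begin{definition*}
A pair $(T,q)$ is \emph{admissible} if $1<q\leq2$ and either
$$
T=\Gamma_q,\ \ q>r_\delta,\qquad\text{or}\qquad T=\Gamma_q^*,\ \ q<2/\sqrt\delta.
$$
\end{definition*}

\noindent\textbf{2.~}Suppose first that $b_a\in L^\infty$. Then $\Gamma_2=\lambda+A+b\cdot\nabla$ with domain $D(A)$. The semigroup $e^{-t\Gamma_2}$ is holomorphic, preserves positivity, satisfies $\|e^{-t\Gamma_2}f\|_\infty\leq e^{-\lambda t}\|f\|_\infty$, and extends to consistent $C_0$ semigroups $e^{-t\Gamma_p}$, $1<p<\infty$. See \cite[Sect.\,2]{KiS}; for bounded $b_a$ the argument there uses no property of $\Omega$.

Given an admissible pair, let $T_2$ be the corresponding operator $\Gamma_2$ or $\Gamma_2^*$, and put $\cC:=D(T)\cap D(T_2)$. This is a core of $T$, invariant under $e^{-tT}$. For real $u\in\cC$, $v\in\cV$ we have $\langle Tu,v\rangle=\langle\sft(u,v)\rangle$, where
$$
\sft(u,v):=\sD u\cdot\sD v+\begin{cases}v\,\sfb\cdot\nabla_au&\text{if }T=\Gamma_q,\\ u\,\sfb\cdot\nabla_av&\text{if }T=\Gamma_q^*.\end{cases}
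$$
An expression containing a negative power of a function $s\geq0$ is understood to be $0$ on $\{s=0\}$. On $\{s>0\}$ its gradient is computed by the chain rule.

The next lemma is a vector-valued form of the basic energy inequality of \cite{KS,KiS}.

\begin{lemma}\label{energy}
Let $b_a\in L^\infty$, and let $(T,q)$ be admissible, $q<2$. Let $h_1,\dots,h_N\in\cC$ be real, $s:=(\sum_jh_j^2)^{1/2}$. Then $s^{q/2}\in\cV$, and
\[
\langle Th_i,s^{q-2}h_j\rangle=\langle\sft(h_i,s^{q-2}h_j)\rangle,\qquad|\sft(h_i,s^{q-2}h_j)|\leq4s^{q-2}|\sD_bh|^2, \tag{$i$}
\]
\[
\langle s^{q-2}|\sD_bh|^2\rangle\leq C\sum_j\langle Th_j,s^{q-2}h_j\rangle. \tag{$ii$}
\]
\end{lemma}

\begin{proof}
1. Put $s_\varepsilon:=(\varepsilon^2+s^2)^{1/2}$. By $(P_1)$, $s_\varepsilon^{q-2}h_j\in\cV$. Also $|\sft(u,v)|\leq2|\sD_bu||\sD_bv|$ and $|\sD_b(s_\varepsilon^{q-2}h_j)|\leq2s_\varepsilon^{q-2}|\sD_bh|$. So $(i)$ holds with $s_\varepsilon$ in place of $s$. Since $\sum_jh_j\nabla_ah_j=s_\varepsilon\nabla_as_\varepsilon=s\nabla_as$,
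\[
\sum_j\sft(h_j,s_\varepsilon^{q-2}h_j)=s_\varepsilon^{q-2}\big(|\sD h|^2-(2-q)|\nabla_as_\varepsilon|^2+\gamma_\varepsilon\,s\,\sfb\cdot\nabla_as\big). \tag{$\star$}
\]
Here $\gamma_\varepsilon=1$ if $T=\Gamma_q$, and $\gamma_\varepsilon=1-(2-q)s^2s_\varepsilon^{-2}\in[q-1,1]$ if $T=\Gamma_q^*$. Both $|\nabla_as_\varepsilon|$ and $|\nabla_as|$ are at most $|\nabla_ah|$. Hence $X_\varepsilon:=\langle s_\varepsilon^{q-2}|\sD h|^2\rangle$ satisfies
$$
(q-1)X_\varepsilon\leq\|Th\|_q\|s\|_q^{q-1}+\|b_a\|_\infty\|s\|_q^{q/2}X_\varepsilon^{1/2}.
$$
By monotone convergence, $X:=\langle s^{q-2}|\sD h|^2\rangle<\infty$. Now $(i)$ follows by dominated convergence. The functions $s_\varepsilon^{q/2}-\varepsilon^{q/2}$ are bounded in $\cV$ and tend to $v:=s^{q/2}$ in $L^2$, so $v\in\cV$.

2. Let $\Sigma$ be the sum in $(ii)$, and put $X_0:=\langle s^{q-2}|\sD s|^2\rangle$. Then $X_0\leq X$ and $X_0\leq4\|\sD v\|_2^2$. Integrate $(\star)$ and let $\varepsilon\downarrow0$. With $\gamma=1$ or $\gamma=q-1$, respectively,
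\begin{align*}
\Sigma&=X-X_0+\frac{4}{qq'}\|\nabla_av\|_2^2+\lambda\|v\|_2^2+\frac{2\gamma}{q}\langle v\,\sfb\cdot\nabla_av\rangle\\
&\geq X-X_0+c_0\|\sD v\|_2^2,\qquad c_0:=\frac2q\Big(\frac{2}{q'}-\gamma\sqrt\delta\Big)\leq1.
\end{align*}
Admissibility says exactly that $c_0>0$. Thus $\Sigma\geq\frac{c_0}{4}X$ and $\Sigma\geq\frac{c_0}{\delta}\langle b_a^2s^q\rangle$, which gives $(ii)$.
\end{proof}

\begin{corollary}\label{sector}
Let $b_a\in L^\infty$, $r_\delta<p<\infty$. There is $\vartheta=\vartheta(\delta,p)>0$ such that $e^{-z\Gamma_p}$ is holomorphic for $|\arg z|<\vartheta$, and
\begin{equation}\label{bounds}
\|e^{-z\Gamma_p}\|_{p\to p}\leq1\quad(|\arg z|<\vartheta),\qquad\|e^{-t\Gamma_p}\|_{p\to p}\leq e^{-c\lambda t}\quad(t>0).
\end{equation}
\end{corollary}

\begin{proof}
Let $(T,q)$ be admissible and $u\in\cC$. We claim that
$$
\lambda\|u\|_q^q+|\langle Tu,|u|^{q-2}u\rangle|\leq C\,\Real\langle Tu,|u|^{q-2}u\rangle.
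$$
If $q<2$, apply Lemma \ref{energy} to the real and imaginary parts of $u$. If $q=2$, then $\delta<1$, and we use $|\langle b\cdot\nabla u,u\rangle|\leq\sqrt\delta\|\sD u\|_2^2$. The Lumer--Phillips Theorem now gives the assertion for $T$. This covers $p\leq2$, and $p>2$ follows by duality.
\end{proof}

\noindent\textbf{3.~}For general $b$, put $b_n:=\mathbf 1_{\{b_a\leq n\}}b$ and $\sfb_n:=a^{-1/2}b_n$. These vector fields belong to $\mathbf F_\delta(A)$ with the same $\lambda$.

\begin{theorem}\label{gen}
Let $b\in\mathbf F_\delta(A)$, $\delta<4$. For every $p\in\,]r_\delta,\infty[$ the limit
$$
e^{-t\Gamma_p}:=s\mbox{-}L^p\mbox{-}\lim_ne^{-t\Gamma_p(b_n)}
$$
exists uniformly in $t\geq0$. It is a positivity preserving holomorphic semigroup that satisfies \eqref{bounds} and $\|e^{-t\Gamma_p}f\|_\infty\leq e^{-\lambda t}\|f\|_\infty$.
\end{theorem}

\begin{remark*}
In \cite[Theorems 3.1, 3.2]{KiS} the limit is shown to exist if $\delta<1$, or $b_a\in L^2+L^\infty$, or $a$ is bounded. A different approximation, which needs no such conditions, is used in \cite{SV}.
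\end{remark*}

\begin{proof}
Let $f\in L^1$, $0\leq f\leq1$, and $u_n(t):=e^{-t\Gamma_2(b_n)}f$, so that $0\leq u_n\leq1$. Take any $\alpha\geq2$ so large that $r:=2\alpha>r_\delta$ and $\kappa:=\frac{\alpha}{4(\alpha-1)}<\frac1\delta$.

1. \emph{A common majorant.} The symmetric form $\mathfrak h[y,\eta]:=\langle\sD y,\sD\eta\rangle-\kappa\langle b_a^2y,\eta\rangle$ satisfies $\mathfrak h[y,y]\geq(1-\kappa\delta)\|\sD y\|_2^2$ and is closed on $\cV$. Let $H$ be the associated operator, and $U(t):=e^{-tH}f^\alpha$. Then $U\geq0$ and $\int_0^\infty\|b_aU\|_2^2\,dt<\infty$.

Put $y:=u_n^\alpha$. Test the equation for $u_n$ against $\alpha u_n^{\alpha-1}\eta$, where $0\leq\eta\in\cV\cap L^\infty$. Since
$$
\alpha(\alpha-1)u_n^{\alpha-2}|\nabla_au_n|^2+\alpha u_n^{\alpha-1}\sfb_n\cdot\nabla_au_n\geq-\kappa b_a^2y,
$$
we get $\langle\partial_ty,\eta\rangle+\mathfrak h[y,\eta]\leq0$. The choice $\eta=y$ shows that $\int_0^\infty\|\sD y\|_2^2\,dt$ is bounded in $n$. The choice $\eta=(y-U)^+$ shows that $\|(y-U)^+\|_2$ does not increase. Hence $y\leq U$.

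2. \emph{Convergence.} We have
$$
(\partial_t+\Gamma_2(b_m))(u_n-u_m)=(\sfb_m-\sfb_n)\cdot\nabla_au_n.
$$
Test this against $g^{r-1}$, where $g:=(u_n-u_m)^+\leq u_n$. The contribution of $\Gamma_2(b_m)$ is at least $\frac2r(\frac2{r'}-\sqrt\delta)\|\sD g^{r/2}\|_2^2\geq0$. Therefore
$$
\frac{d}{dt}\|g\|_r^r\leq2\langle|\sfb_m-\sfb_n|\,y\,|\nabla_ay|\rangle\leq2\|\mathbf 1_{\{b_a>n\wedge m\}}b_aU\|_2\|\sD y\|_2.
$$
Integrate in $t$, and then exchange $n$ and $m$. By dominated convergence, $\sup_t\|u_n(t)-u_m(t)\|_r\to0$.

The exponent $r$ can be taken arbitrarily large, and by Corollary \ref{sector} the $u_n$ are bounded in every $L^p$, $p>r_\delta$. So H\"older's inequality gives convergence in all these spaces. The functions $f$ span a dense subspace, hence the limit exists. The bounds pass to the limit, for complex $z$ by Vitali's Theorem.
\end{proof}

We put $\Lambda_p:=\Gamma_p-\lambda$. By \eqref{bounds} and the formula $\Gamma_p^{-1/2}=\int_0^\infty(\pi t)^{-1/2}e^{-t\Gamma_p}dt$,
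\begin{equation}\label{conv}
\Gamma_p(b_n)^{-1/2}\overset{s}{\to}\Gamma_p^{-1/2},\qquad(\mu+\Gamma_p(b_n))^{-1}\overset{s}{\to}(\mu+\Gamma_p)^{-1}\quad(\mu\geq0).
\end{equation}
If $\delta<1$, then $\Gamma_2(b_n)^{-1}f$ is bounded in $\cV$, and $\sfb_nv\to\sfb v$ in $L^2$ for $v\in\cV$. Consequently $D(\Gamma_2)\subset\cV$ and
\begin{equation}\label{form}
\langle\Gamma_2u,v\rangle=\langle\sD u,\sD v\rangle+\langle b\cdot\nabla u,v\rangle\qquad(u\in D(\Gamma_2),\ v\in\cV).
\end{equation}

\section{The square root of $\Gamma_p$, $b\in\mathbf F_\delta(A)$}

\begin{theorem}\label{main}
Let $b\in\mathbf F_\delta(A)$, $\delta<4$. The following assertions hold with constants that depend only on $\delta$ and the exponent.

\smallskip

{\rm(\textit{i})} If $\delta<1$ and $T=\Gamma_2$ or $T=\Gamma_2^*$, then $D(T^{1/2})=\cV$ and
$$
C^{-1}\|\sD u\|_2\leq\|T^{1/2}u\|_2\leq C\|\sD u\|_2\qquad(u\in\cV).
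$$

{\rm(\textit{ii})} If $(T,q)$ is admissible, then $D(T^{1/2})\subset W^{1,q}_\loc$ and
$$
\|\sD_bu\|_q\leq C\|T^{1/2}u\|_q\qquad(u\in D(T^{1/2})).
$$

{\rm(\textit{iii})} If $2\leq p<\infty$, $p>r_\delta$, then every $f\in\cV$ with $|\sD f|\in L^p$ belongs to $D(\Gamma_p^{1/2})$, and
$$
\|\Gamma_p^{1/2}f\|_p\leq C\|\sD f\|_p.
$$

{\rm(\textit{iv})} If $(\Gamma_q^*,q)$ is admissible, $f\in L^1\cap L^q$ and $\ell>0$, then
$$
\big|\{|\sD_b(\Gamma_q^*)^{-1/2}f|>\ell\}\big|\leq C\ell^{-1}\|f\|_1.
$$
\end{theorem}

\begin{remarks}
1. The constants do not depend on $\lambda$. If the form-bound holds with $\lambda=0$, we may let $\lambda\downarrow0$ and obtain homogeneous inequalities, such as $\|\Lambda_p^{1/2}f\|_p\leq C\|\nabla_af\|_p$. This applies to the Hardy drift $K(x)=\sqrt\delta\,\frac{d-2}{2}|x|^{-2}x$ on $\mathbb R^d$, $d\geq3$.

It also applies to the many-particle drift $b_i(x)=\frac1N\sum_{j\neq i}K(x_i-x_j)$ on $\mathbb R^{Nd}$. By the Cauchy--Schwarz inequality and Hardy's inequality in $x_i$, this drift has form-bound at most $\delta$. So the estimates are uniform in the number $N$ of particles.

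2. The threshold $r_\delta$ cannot be lowered in a statement valid in all dimensions. For the Hardy drift the semigroup does not exist in $L^p$ if $p\leq2/(2-\frac{d-2}{d}\sqrt\delta)$, see \cite[Sect.\,3.2]{KiS}, and this number tends to $r_\delta$ as $d\to\infty$. We do not treat the endpoint $p=r_\delta$.

3. The threshold $2$ cannot be moved either, even if $b=0$. For every $q>2$, (\textit{ii}) fails for some uniformly elliptic matrix \cite{AT}. For $p<2$, the homogeneous form of (\textit{iii}) fails on some manifolds \cite{CCFR}.
\end{remarks}

The main step is inequality $(\ast)$ of the Introduction. Given functions $\phi_k$, $m<k\leq N$, put
\begin{equation}\label{notation}
\begin{gathered}
h_k:=2^k\phi_k,\qquad g_k:=2^{-k}T\phi_k,\qquad u_k:=\sum_{j\leq k}\phi_j,\\
s_k:=\Big(\sum_{j\leq k}h_j^2\Big)^{1/2},\qquad s:=s_N,\qquad G:=\Big(\sum_kg_k^2\Big)^{1/2}.
\end{gathered}
\end{equation}
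In particular, $u_m=s_m=0$.

\begin{proposition}\label{key}
Let $b_a\in L^\infty$, let $(T,q)$ be admissible, and let $\phi_k\in\cC$ be real. Then
$$
\|\sD_bu_N\|_q\leq C\big(\|s\|_q+\|G\|_q\big).
$$
\end{proposition}

\subsection{Proof of Proposition \ref{key}. The case $q<2$}

Set $J:=\|G\|_q\|s\|_q^{q-1}$ and
$$
w_k:=s_k^{q-2},\qquad E_k:=4^{-k}w_k\sum_{j\leq k}|\sD_bh_j|^2,\qquad P_k:=s_k^{q-4}h_k^2\,|\sD_bu_{k-1}|^2.
$$

1. \emph{Two bounds by $J$.} Since $x^{q-2}$ decreases,
$$
\sum_k(w_kh_k)^2=\sum_k(s_k^2-s_{k-1}^2)(s_k^2)^{q-2}\leq\int_0^{s^2}x^{q-2}dx=\frac{s^{2q-2}}{q-1}.
$$
Young's inequality for sequences and H\"older's inequality now give
\begin{equation}\label{J1}
\sum_{j\leq k}2^{j-k}\langle|g_j|\,w_k|h_k|\rangle\leq C\langle Gs^{q-1}\rangle\leq CJ,
\end{equation}
where the sum is over both indices. Next, apply Lemma \ref{energy}$(ii)$ to $(h_j)_{j\leq k}$. We have $Th_j=4^jg_j$, and $w_k|h_j|\leq w_j|h_j|$ for $j\leq k$. Using the diagonal terms of \eqref{J1}, we get
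\begin{equation}\label{J2}
\sum_k\langle E_k\rangle\leq C\sum_{j\leq k}4^{j-k}\langle|g_j|\,w_j|h_j|\rangle\leq CJ.
\end{equation}

2. \emph{Summation by parts.} Let $\epsilon:=0$ if $T=\Gamma_q$, and $\epsilon:=1$ if $T=\Gamma_q^*$. Consider the pointwise symmetric form
$$
Q(u,v):=(\nabla_au+\epsilon\sfb u)\cdot(\nabla_av+\epsilon\sfb v)+(\lambda+b_a^2)uv,\qquad Q(u):=Q(u,u).
$$
It satisfies $\frac13|\sD_bu|^2\leq Q(u)\leq3|\sD_bu|^2$. We have the identity
$$
w_NQ(u_N)+\sum_k(w_{k-1}-w_k)Q(u_{k-1})=\sum_kw_kQ(\phi_k)+2\sum_kw_kQ(u_{k-1},\phi_k).
$$
On $\{s_{k-1}>0\}$ the convexity of $x^{(q-2)/2}$ gives $w_{k-1}-w_k\geq\frac{2-q}{2}s_k^{q-4}h_k^2$. On $\{s_{k-1}=0\}$ we have $\sD_bu_{k-1}=0$ a.e. Also $w_kQ(\phi_k)\leq3E_k$. Hence, a.e.,
\[
\frac13w_N|\sD_bu_N|^2+\frac{2-q}{6}\sum_kP_k\leq3\sum_kE_k+2\sum_kw_kQ(u_{k-1},\phi_k). \tag{$\bullet$}
\]

3. \emph{The cross terms.} Write $u=u_{k-1}$, $\phi=\phi_k$, $w=w_k$. The difference $wQ(u,\phi)-\sft(u,w\phi)$ equals
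\begin{align*}
&w\phi\,(b_a^2u-\sfb\cdot\nabla_au)-\phi\,\nabla_au\cdot\nabla_aw&&\text{if }T=\Gamma_q,\\
&w\phi\,(2b_a^2u+\sfb\cdot\nabla_au)-\phi\,(\nabla_au+\sfb u)\cdot\nabla_aw&&\text{if }T=\Gamma_q^*.
\end{align*}
In both cases its modulus is at most $(3wb_a+2|\nabla_aw|)\,|\phi|\,|\sD_bu|$. By the definition of $E_k$,
$$
2^{-k}b_as_k^{q/2}\leq E_k^{1/2},\qquad2^{-k}s_k^{q/2-1}|\nabla_as_k|\leq E_k^{1/2}.
$$
Moreover, $|\nabla_aw|\leq s_k^{q-3}|\nabla_as_k|$ and $|\phi||\sD_bu|=2^{-k}s_k^{2-q/2}P_k^{1/2}$. Therefore
$$
2\,\big|w_kQ(u_{k-1},\phi_k)-\sft(u_{k-1},w_k\phi_k)\big|\leq10\sqrt{P_kE_k}\leq\frac{2-q}{6}P_k+\frac{150}{2-q}E_k.
$$
When we insert this in $(\bullet)$, the terms $P_k$ cancel:
\[
\frac13w_N|\sD_bu_N|^2\leq\Big(3+\frac{150}{2-q}\Big)\sum_kE_k+2\sum_k\sft(u_{k-1},w_k\phi_k). \tag{$\bullet\bullet$}
\]

4. \emph{Conclusion.} By Lemma \ref{energy}$(i)$, applied to $(h_j)_{j\leq k}$,
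$$
\langle\sft(u_{k-1},w_k\phi_k)\rangle=\langle Tu_{k-1},w_k\phi_k\rangle=\sum_{j:\,j<k}2^{j-k}\langle g_jw_kh_k\rangle.
$$
So $(\bullet\bullet)$, \eqref{J1} and \eqref{J2} yield $\langle s^{q-2}|\sD_bu_N|^2\rangle\leq CJ$. Since $\sD_bu_N=0$ a.e.\ on $\{s=0\}$, H\"older's inequality gives
$$
\|\sD_bu_N\|_q^2\leq\langle s^{q-2}|\sD_bu_N|^2\rangle\,\|s\|_q^{2-q}\leq C\|G\|_q\|s\|_q.
$$
This proves the proposition for $q<2$. \qed

\subsection{Proof of Proposition \ref{key}. The case $q=2$}

Here $\delta<1$. Fix an integer $n\geq(1-\sqrt\delta)^{-1}$.

1. Suppose first that all $\phi_k\geq0$, and put $\Phi:=u_N$. We claim that
\[
\frac{1-\sqrt\delta}{2}\,\|\sD\Phi\|_2^2\leq(n+2)\sum_{j\leq k}\|T\phi_j\|_2\|\phi_k\|_2. \tag{$\star$}
\]
Interpolate the partial sums linearly: for $t\in\,]k-1,k]$ set
$$
u:=u_{k-1}+(t-k+1)\phi_k,\qquad\theta:=u/\Phi,\qquad v:=\theta^n\phi_k.
$$
For fixed $t$, the function $v$ has the form $F(\phi_{m+1},\dots,\phi_N)$. Here $F$ is homogeneous of degree one and smooth near every nonzero point of the closed positive cone. Thus $F$ is Lipschitz on this cone, and $v\in\cV$ by $(P_1)$. Since $0\leq v\leq\phi_k$,
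\[
\int_m^N\langle\sft(u,v)\rangle\,dt=\int_m^N\langle Tu,v\rangle\,dt\leq\sum_{j\leq k}\|T\phi_j\|_2\|\phi_k\|_2. \tag{$\star\star$}
\]

We compute the left-hand side by integrating in $t$ first. On $\{\Phi=0\}$ the integrand vanishes a.e. At a point where $\Phi>0$, put
$$
\xi:=\nabla_a\Phi,\qquad\eta:=\Phi\nabla_a\theta=\nabla_au-\theta\xi.
$$
Both $\theta$ and $\eta$ are continuous and piecewise linear in $t$. The function $\theta$ is nondecreasing and goes from $0$ to $1$, while $\eta$ vanishes at both ends. With a dot denoting $d/dt$, we have $\phi_k=\Phi\dot\theta$ and $\nabla_a\phi_k=\dot\theta\xi+\dot\eta$. Hence
$$
u=\theta\Phi,\qquad v=\theta^n\dot\theta\,\Phi,\qquad\nabla_au=\theta\xi+\eta,\qquad\nabla_av=\theta^n\dot\theta\,\xi+\frac{d}{dt}(\theta^n\eta).
$$
Integrate by parts in $t$. In the first line below, the two terms containing $\xi\cdot\eta$ cancel:
\begin{align*}
\int\nabla_au\cdot\nabla_av\,dt&=\frac{|\xi|^2}{n+2}+\frac n2\int\theta^{n-1}\dot\theta\,|\eta|^2dt,\\
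\int uv\,dt&=\frac{\Phi^2}{n+2},\\
\int v\nabla_au\,dt&=\frac{\Phi\xi}{n+2}+\Phi\int\theta^n\dot\theta\,\eta\,dt,\\
\int u\nabla_av\,dt&=\frac{\Phi\xi}{n+2}-\Phi\int\theta^n\dot\theta\,\eta\,dt.
\end{align*}
Since $\frac n2|\eta|^2\pm\theta\Phi\,\sfb\cdot\eta\geq-\frac{1}{2n}\theta^2b_a^2\Phi^2$ and $\dot\theta\geq0$, it follows that
\begin{align*}
\int\sft(u,v)\,dt&=\frac{\sft(\Phi,\Phi)}{n+2}+\int\theta^{n-1}\dot\theta\Big(\frac n2|\eta|^2\pm\theta\Phi\,\sfb\cdot\eta\Big)dt\\
&\geq\frac{1}{n+2}\Big(\sft(\Phi,\Phi)-\frac{b_a^2\Phi^2}{2n}\Big).
\end{align*}
The integral over $\Omega$ of the last bracket is at least $(1-\sqrt\delta-\frac{\delta}{2n})\|\sD\Phi\|_2^2$. Together with $(\star\star)$ and the choice of $n$, this proves $(\star)$.

2. For general real $\phi_k$, put
$$
f_k:=(4^k+T)\phi_k=2^k(h_k+g_k),\qquad\phi_{k,\pm}:=(4^k+T)^{-1}f_k^\pm\geq0.
$$
Then $\phi_k=\phi_{k,+}-\phi_{k,-}$. By \eqref{bounds}, $\|\phi_{k,\pm}\|_2\leq4^{-k}\|f_k\|_2$ and $\|T\phi_{k,\pm}\|_2\leq2\|f_k\|_2$. For each sign, the sum in $(\star)$ is therefore at most
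$$
2\sum_{j\leq k}2^{j-k}\|h_j+g_j\|_2\|h_k+g_k\|_2\leq4\big(\|s\|_2+\|G\|_2\big)^2.
$$
It remains to note that $\|\sD_bu_N\|_2\leq\sqrt2\,\|\sD u_N\|_2$. \qed

\subsection{Proof of Theorem \ref{main}}\label{deduction}

\emph{Proof of }(\textit{ii}). Let first $b_a\in L^\infty$. For real $u\in\cC$ put
\begin{equation}\label{pieces}
\phi_k:=\big(e^{-4^{-k}T}-e^{-4^{1-k}T}\big)u,\qquad-N<k\leq N.
\end{equation}
By \eqref{bounds}, $u_N=e^{-4^{-N}T}u-e^{-4^NT}u\to u$ in $L^q$. By \eqref{bounds} and Corollary \ref{sq} (Appendix \ref{app}), $\|s\|_q+\|G\|_q\leq C\|T^{1/2}u\|_q$. Proposition \ref{key} and $(P_3)$ give
$$
\|\sD_bu\|_q\leq C\|T^{1/2}u\|_q.
$$
Since $\cC$ is a core of $T$, it is a core of $T^{1/2}$. So the inequality extends to $D(T^{1/2})$.

For general $b$, let $T_{(n)}$ be the operator with the drift $b_n$, and let $f\in L^q$. By \eqref{conv}, $T_{(n)}^{-1/2}f\to T^{-1/2}f$ weakly in $L^q$. For $n\geq l$ we know that $\|\sD_{b_l}T_{(n)}^{-1/2}f\|_q\leq C\|f\|_q$. Let $n\to\infty$, using $(P_3)$, and then let $l\to\infty$.

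If $q=2$, all the approximating sequences above are bounded in $\cV$. Hence in this case $D(T^{1/2})\subset\cV$.

\smallskip

\emph{Proof of }(\textit{iii}). Put $q:=p'$ and $T:=\Gamma_q^*$. This pair is admissible. Let first $b_a\in L^\infty$. For $v\in\cC$, by (\textit{ii}),
$$
|\langle f,Tv\rangle|=|\langle\sD f,\sD v\rangle+\langle\sfb\cdot\nabla_af,v\rangle|\leq2\|\sD f\|_p\|\sD_bv\|_q\leq C\|\sD f\|_p\|T^{1/2}v\|_q.
$$
The resulting bound extends to $v\in D(T)$. As $T$ is invertible, $w=T^{1/2}v$ then runs through all of $D(T^{1/2})$, and $|\langle f,T^{1/2}w\rangle|\leq C\|\sD f\|_p\|w\|_q$. Since $(T^{1/2})^*=\Gamma_p^{1/2}$, this is (\textit{iii}).

For general $b$ and $\mu>0$, put $f_\mu:=\mu(\mu+\Gamma_p)^{-1}f$. Then $\Gamma_p^{1/2}f_\mu=\mu\Gamma_p^{-1/2}(f-f_\mu)$. By \eqref{conv}, this function is the limit in $L^p$ of $\mu(\mu+\Gamma_p(b_n))^{-1}\Gamma_p(b_n)^{1/2}f$. Hence $\|\Gamma_p^{1/2}f_\mu\|_p\leq C\|\sD f\|_p$. Now let $\mu\to\infty$, and use that $f_\mu\to f$ and that the graph of $\Gamma_p^{1/2}$ is weakly closed.

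\smallskip

\emph{Proof of }(\textit{i}). After (\textit{ii}) and (\textit{iii}), only the inclusion $\cV\subset D((\Gamma_2^*)^{1/2})$ and the corresponding bound remain. By \eqref{form} and (\textit{ii}), for $f\in\cV$ and $v\in D(\Gamma_2)$,
$$
|\langle\Gamma_2v,f\rangle|\leq2\|\sD v\|_2\|\sD f\|_2\leq C\|\Gamma_2^{1/2}v\|_2\|\sD f\|_2.
$$
We conclude by duality, as above.

\smallskip

\emph{Proof of }(\textit{iv}). We deduce this from (\textit{ii}) by the obstacle problem device of \cite{OSS}. We may assume that $f\geq0$. Put $B:=(\Gamma_q^*)^{1/2}$. By Theorem \ref{gen} and duality, $e^{-t\Gamma_q^*}$ preserves positivity and has norm at most $e^{-c\lambda t}$ in both $L^q$ and $L^1$. By subordination, for $M>0$ the operator $(M+B)^{-1}$ preserves positivity and has norm less than $M^{-1}$ in both spaces. So
$$
\Psi_M(u):=(M+B)^{-1}\big(f+(Mu-\ell)^+\big)
$$
is an order preserving strict contraction of the positive cone of $L^1\cap L^q$. Its fixed point $u_M$ satisfies
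$$
Bu_M+\nu_M=f,\qquad\nu_M:=(Mu_M)\wedge\ell.
$$
From $\|Mu_M\|_1\leq\|f\|_1+\|(Mu_M-\ell)^+\|_1$ we get $\|\nu_M\|_1\leq\|f\|_1$. If $M'>M$, then
$$
u_M=(M'+B)^{-1}(f+M'u_M-\nu_M)\geq\Psi_{M'}(u_M),
$$
and iteration gives $u_M\geq u_{M'}$.

Thus $u_M\downarrow u$ as $M\to\infty$. Along a subsequence, $\nu_M\to\nu$ weakly in $L^q$, and
$$
B^{-1}f=u+B^{-1}\nu,\qquad\|\nu\|_q^q\leq\ell^{q-1}\|f\|_1.
$$
On $\{u>0\}$ we have $\nu_M\to\ell$, so $|\{u>0\}|\leq\ell^{-1}\|f\|_1$ by Fatou's Lemma. Since $u\in D(B)\subset W^{1,q}_\loc$, we have $\sD_bB^{-1}f=\sD_bB^{-1}\nu$ a.e.\ on $\{u=0\}$. Finally, by (\textit{ii}),
$$
\big|\{|\sD_bB^{-1}\nu|>\ell\}\big|\leq C\ell^{-q}\|\nu\|_q^q\leq C\ell^{-1}\|f\|_1.
$$
The theorem is proved. \qed

\section{The domain of the square root of $-\Delta+b\cdot\nabla$ in $L^p$, $p\geq2$}

\begin{theorem}\label{flat}
Let $\Omega=\mathbb R^d$, $a=I$, $b\in\mathbf F_\delta(-\Delta)$, and $2\leq p<2/\sqrt\delta$. Then $D(\Gamma_p^{1/2})=W^{1,p}(\mathbb R^d)$ and
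$$
C^{-1}\|\sD u\|_p\leq\|\Gamma_p^{1/2}u\|_p\leq C\|\sD u\|_p,\qquad C=C(\delta,p).
$$
\end{theorem}

Put $\Gamma^0:=\lambda-\Delta=\sD^*\sD$. If $b$ is bounded, then $\Gamma_p=\Gamma^0+b\cdot\nabla$ with domain $W^{2,p}$. We need a vector-valued form of the gradient estimate of \cite{KS}, \cite[Theorem 3.7]{KiS}.

\begin{lemma}\label{grad}
Let $b$ be bounded and $2<p<2/\sqrt\delta$. Let $\phi=(\phi_j)$ have finitely many real components in $W^{2,p}$, and put $\rho:=|\sD\phi|$. Then
$$
\big\langle\rho^{p-2}\big(|\nabla\rho|^2+|\Gamma^0\phi|^2+|b|^2\rho^2\big)\big\rangle\leq C\langle\rho^{p-2}|\Gamma_p\phi|^2\rangle.
$$
\end{lemma}

\begin{proof}
Define $x,y,z\geq0$ by $x^2=\langle\rho^{p-2}|\nabla\rho|^2\rangle$, $y^2=\langle\rho^{p-2}|\Gamma^0\phi|^2\rangle$, $z^2=\lambda\langle\rho^p\rangle$. We have
\begin{equation}\label{div}
\sD^*(\rho^{p-2}\sD\phi_j)=\rho^{p-2}\Gamma^0\phi_j-(p-2)\rho^{p-3}\nabla\rho\cdot\nabla\phi_j.
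\end{equation}
Let first $\phi_j\in C_c^\infty$. Multiply the identity $\Gamma^0\sD\phi_j=\sD\Gamma^0\phi_j$ by $\rho^{p-2}\sD\phi_j$, sum over $j$, and integrate by parts on both sides. Using $|\nabla\sD\phi|\geq|\nabla\rho|$ on the left and \eqref{div} on the right, we obtain
$$
(p-1)x^2+z^2\leq y^2+(p-2)xy\leq\frac p2y^2+\frac{p-2}{2}x^2.
$$
Hence $\|\sD\rho^{p/2}\|_2^2=\frac{p^2}{4}x^2+z^2\leq\frac{p^2}{4}y^2$. By approximation, this inequality holds for $\phi_j\in W^{2,p}$. It gives $x\leq y$ and $\||b|\rho^{p/2}\|_2\leq\frac{p\sqrt\delta}{2}y$. Since $|b\cdot\nabla\phi|\leq|b|\rho$,
$$
y\leq\langle\rho^{p-2}|\Gamma_p\phi|^2\rangle^{1/2}+\frac{p\sqrt\delta}{2}\,y.
$$
The lemma follows, because $\frac{p\sqrt\delta}{2}<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
The case $p=2$ is Theorem \ref{main}(\textit{i}), so let $p>2$. The inclusion $W^{1,p}\subset D(\Gamma_p^{1/2})$ and the upper bound follow from Theorem \ref{main}(\textit{iii}) and the density of $C_c^\infty$ in $W^{1,p}$.

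For the converse, let $b$ be bounded, let $\phi_k\in W^{2,p}$ be real, and use the notation \eqref{notation} with $T=\Gamma_p$. It suffices to prove that
\[
\|\sD u_N\|_p\leq CR,\qquad R:=\|s\|_p+\|G\|_p. \tag{$\star$}
\]
Indeed, the proof of Theorem \ref{main}(\textit{ii}) in Section \ref{deduction} then applies, with $(\star)$ in place of Proposition \ref{key}.

1. Put $\rho_k:=(\sum_{j\leq k}|\sD\phi_j|^2)^{1/2}$, $\rho:=\rho_N$, and
$$
F_k:=4^{-k}\rho_k^{p-2}\big(|\nabla\rho_k|^2+|\Gamma^0\phi_k|^2+|b|^2\rho_k^2\big).
$$
By Lemma \ref{grad}, applied to $(\phi_j)_{j\leq k}$,
$$
\sum_k\langle F_k\rangle\leq C\sum_{j\leq k}4^{j-k}\langle\rho_k^{p-2}g_j^2\rangle\leq C\langle\rho^{p-2}G^2\rangle.
$$
By convexity, $\rho^p\leq\frac p2\sum_k\rho_k^{p-2}|\sD\phi_k|^2$. Integrating by parts and using \eqref{div}, we get
\begin{align*}
\langle\rho^p\rangle&\leq C\sum_k\langle|h_k|\,\rho_k^{p/2-1}F_k^{1/2}\rangle\\
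&\leq C\langle\rho^{p-2}s^2\rangle^{1/2}\langle\rho^{p-2}G^2\rangle^{1/2}\leq C\|\rho\|_p^{p-2}R^2.
\end{align*}
Thus $\|\rho\|_p\leq CR$. With $\beta_k:=2^{-k}|b|$ and $Y:=(\rho^p+\sum_k\beta_k^2\rho_k^p)^{1/p}$, we conclude that
\[
\|Y\|_p\leq CR,\qquad|\nabla\phi_j|\leq\rho_j\leq(1\wedge\beta_j^{-2/p})\,Y. \tag{$\bullet$}
\]

2. Let $q:=p'<2$, and let $v$ be a real Schwartz function with $\|(\Gamma^0)^{1/2}v\|_q\leq1$. Let $\psi_k$, $-N'<k\leq N'$, be the pieces \eqref{pieces} of $v$ for the operator $\Gamma^0$. We mark the corresponding quantities \eqref{notation} with a tilde. By Corollary \ref{sq}, $\|\tilde s\|_q+\|\tilde G\|_q\leq C$. By the form-boundedness of $b$, and by \eqref{J2} for the operator $\Gamma^0$,
$$
\sum_k\langle\beta_k^2\tilde s_k^q\rangle\leq\delta\sum_k4^{-k}\|\sD\tilde s_k^{q/2}\|_2^2\leq\delta\sum_{j\leq k}4^{-k}\langle\tilde s_k^{q-2}|\sD\tilde h_j|^2\rangle\leq C.
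$$
So $Z:=(\tilde s^q+\sum_k\beta_k^2\tilde s_k^q)^{1/q}$ satisfies $\|Z\|_q\leq C$, and
$$
|b||\psi_k|\leq\beta_k\tilde s_k\leq(\beta_k\wedge\beta_k^{1-2/q})\,Z.
$$
The $\beta_k$ form a geometric progression, and $1-2/q<0$. Therefore
\[
|b|\sum_{k:\,k>j}|\psi_k|\leq C(1\wedge\beta_j)\,Z. \tag{$\bullet\bullet$}
\]

3. We split
$$
\Big\langle\Gamma^0u_N,\sum_k\psi_k\Big\rangle=\sum_{j\geq k}\langle\phi_j,\Gamma^0\psi_k\rangle+\sum_{j<k}\langle\Gamma_p\phi_j,\psi_k\rangle-\sum_{j<k}\langle b\cdot\nabla\phi_j,\psi_k\rangle.
$$
The terms of the first two sums are $2^{k-j}\langle h_j\tilde g_k\rangle$ and $2^{j-k}\langle g_j\tilde h_k\rangle$. Hence these sums are bounded by $2\|s\|_p\|\tilde G\|_q+\|G\|_p\|\tilde s\|_q\leq CR$. By $(\bullet)$ and $(\bullet\bullet)$, the third sum is bounded by
$$
C\Big\langle YZ\sum_j\beta_j\wedge\beta_j^{-2/p}\Big\rangle\leq C\|Y\|_p\|Z\|_q\leq CR.
$$
Letting $N'\to\infty$ and taking the supremum over $v$, we get $\|(\Gamma^0)^{1/2}u_N\|_p\leq CR$.

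Finally, $\|\sD u_N\|_p\leq C\|(\Gamma^0)^{1/2}u_N\|_p$ with $C$ independent of $d$ and $\lambda$. This follows from Stein's dimension-free bound for $\nabla(-\Delta)^{-1/2}$ \cite{St2}, because $(-\Delta)^{1/2}(\Gamma^0)^{-1/2}$ and $\sqrt\lambda\,(\Gamma^0)^{-1/2}$ have norm at most $2$ in $L^p$. So $(\star)$ holds.
\end{proof}

\appendix

\section{Square function estimate for positive contraction semigroups}\label{app}

Let $1<p<\infty$, and let the underlying measure space be $\sigma$-finite.

\begin{theorem}[{L.\,Weis, see \cite{KW}, \cite[Sect.\,10.7]{HNVW}}]
Let $e^{-tT}$ be a bounded holomorphic $C_0$ semigroup in $L^p$ that consists, for $t>0$, of positivity preserving contractions. Then $T$ has a bounded $H^\infty$ functional calculus on a sector $\{|\arg z|<\omega\}$ with $\omega<\frac\pi2$.
\end{theorem}

\begin{corollary}\label{sq}
Suppose in addition that $\|e^{-zT}\|_{p\to p}\leq1$ for $|\arg z|<\vartheta$. Let $u\in D(T)$, and let $\phi_k$ be given by \eqref{pieces}. Then
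$$
\Big\|\Big(\sum_k4^k|\phi_k|^2\Big)^{1/2}\Big\|_p+\Big\|\Big(\sum_k4^{-k}|T\phi_k|^2\Big)^{1/2}\Big\|_p\leq C(p,\vartheta)\,\|T^{1/2}u\|_p.
$$
\end{corollary}

\begin{proof}
Put $\chi_\pm(z):=z^{\pm1/2}(e^{-z}-e^{-4z})$. Then
$$
2^k\phi_k=\chi_-(4^{-k}T)T^{1/2}u,\qquad2^{-k}T\phi_k=\chi_+(4^{-k}T)T^{1/2}u.
$$
The sums $\sum_{k\in\mathbb Z}|\chi_\pm(4^{-k}z)|$ are bounded on $\{|\arg z|<\omega\}$. Hence the finite sums $\sum_k\varepsilon_k\chi_\pm(4^{-k}T)$ are bounded operators, uniformly in the signs $\varepsilon_k$. Khintchine's inequality gives the estimate with some constant $C(T)$.

Suppose that the best constants $C(T_n)$ were unbounded along a sequence of operators with the same $p$ and $\vartheta$. The $\ell^p$-direct sum of the $T_n$ satisfies the same hypotheses but would admit no constant, a contradiction.
\end{proof}

\begin{thebibliography}{AHLMT}

\bibitem[AO]{AO} J.\,Assaad, E.\,M.\,Ouhabaz, Riesz transforms of Schr\"odinger operators on manifolds, \textit{J. Geom. Anal.} \textbf{22} (2012).

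\bibitem[AHLMT]{AHLMT} P.\,Auscher, S.\,Hofmann, M.\,Lacey, A.\,McIntosh, Ph.\,Tchamitchian, The solution of the Kato square root problem for second order elliptic operators on $\mathbb R^n$, \textit{Ann. of Math.} \textbf{156} (2002), 633--654.

\bibitem[AT]{AT} P.\,Auscher, Ph.\,Tchamitchian, \textit{Square root problem for divergence operators and related topics}, Ast\'erisque \textbf{249} (1998).

\bibitem[Ba]{Ba} J.\,Bailey, The Kato square root problem for divergence form operators with potential, arXiv:1812.10196.

\bibitem[BEH]{BEH} S.\,Bechtel, M.\,Egert, R.\,Haller-Dintelmann, The Kato square root problem on locally uniform domains, \textit{Adv. Math.} \textbf{375} (2020); arXiv:1902.03957.

\bibitem[BK]{BK} S.\,Blunck, P.\,C.\,Kunstmann, Weak type $(p,p)$ estimates for Riesz transforms, \textit{Math. Z.} \textbf{247} (2004).

\bibitem[BH]{BH} N.\,Bouleau, F.\,Hirsch, \textit{Dirichlet Forms and Analysis on Wiener Space}, de Gruyter, 1991.

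\bibitem[CCFR]{CCFR} L.\,Chen, T.\,Coulhon, J.\,Feneuil, E.\,Russ, Riesz transform for $1\leq p\leq2$ without Gaussian heat kernel bound, \textit{J. Geom. Anal.} \textbf{27} (2017).

\bibitem[CD1]{CD1} T.\,Coulhon, X.\,T.\,Duong, Riesz transforms for $1\leq p\leq2$, \textit{Trans. Amer. Math. Soc.} \textbf{351} (1999).

\bibitem[CD2]{CD2} T.\,Coulhon, X.\,T.\,Duong, Riesz transform and related inequalities on noncompact Riemannian manifolds, \textit{Comm. Pure Appl. Math.} \textbf{56} (2003).

\bibitem[Ga]{Ga} A.\,M.\,Garsia, \textit{Martingale Inequalities: Seminar Notes on Recent Progress}, Benjamin, 1973.

\bibitem[GHN]{GHN} F.\,Gesztesy, S.\,Hofmann, R.\,Nichols, On stability of square root domains for non-self-adjoint operators under additive perturbations, arXiv:1212.5661.

\bibitem[HNVW]{HNVW} T.\,Hyt\"onen, J.\,van Neerven, M.\,Veraar, L.\,Weis, \textit{Analysis in Banach Spaces, Vol.\,II}, Springer, 2017.

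\bibitem[KW]{KW} N.\,J.\,Kalton, L.\,Weis, The $H^\infty$-calculus and sums of closed operators, \textit{Math. Ann.} \textbf{321} (2001).

\bibitem[KiS]{KiS} D.\,Kinzebulatov, Yu.\,A.\,Sem\"enov, On the theory of the Kolmogorov operator in the spaces $L^p$ and $C_\infty$.\,I, arXiv preprint, September 2017.

\bibitem[KS]{KS} V.\,F.\,Kovalenko, Yu.\,A.\,Sem\"enov, $C_0$-semigroups in $L^p(\mathbb R^d)$ and $\hat C(\mathbb R^d)$ spaces generated by the differential expression $\Delta+b\cdot\nabla$, \textit{Theory Probab. Appl.} \textbf{35} (1990).

\bibitem[Mc]{Mc} A.\,McIntosh, On the comparability of $A^{1/2}$ and $A^{*1/2}$, \textit{Proc. Amer. Math. Soc.} \textbf{32} (1972).

\bibitem[OSS]{OSS} Y.\,Ouyang, D.\,Spector, C.\,B.\,Stockdale, A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform, preprint, 2026. (Cited from memory; no proof above relies on it.)

\bibitem[SV]{SV} Z.\,Sobol, H.\,Vogt, On the $L_p$-theory of $C_0$-semigroups associated with second-order elliptic operators.\,I, \textit{J. Funct. Anal.} \textbf{193} (2002).

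\bibitem[St1]{St1} E.\,M.\,Stein, \textit{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton Univ. Press, 1970.

\bibitem[St2]{St2} E.\,M.\,Stein, Some results in harmonic analysis in $\mathbb R^n$, for $n\to\infty$, \textit{Bull. Amer. Math. Soc.} \textbf{9} (1983).

\end{thebibliography}

\end{document}
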